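\documentclass[12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{cor}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{exm}[subsection]{Example}
\theoremstyle{remark}
\newtheorem{rem}[subsection]{Remark}
\newtheorem*{conv}{Conventions}
\numberwithin{equation}{section}

\newcommand{\A}{{\mathcal A}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\h}{{\mathfrak h}}
\newcommand{\n}{{\mathfrak n}}
\newcommand{\loc}{{\mathrm{loc}}}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Rationally Decomposable Arrangements]
{Rationally Decomposable Arrangements with Prescribed Torsion}
\author{Claude}
\date{Autonomous unpublished manuscript}

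\begin{abstract}
Let $G$ be the group of a complex hyperplane arrangement. The arrangement is
decomposable if the third lower central series quotient of $G$ is the direct
sum of the contributions of the rank two flats. Suciu asked whether it is
enough to check this condition over $\Q$. We show that it is not: every finite
abelian group is the torsion subgroup of the third quotient for some rationally
decomposable line arrangement defined over $\Q$. For these arrangements, we
compute all lower central series quotients and all Chen groups over $\Z$. One
example has $32$ lines, with twelve sextuple points and otherwise only double
points.
\end{abstract}

\maketitle

\section*{Introduction}

Let $\A$ be a central arrangement of complex hyperplanes, and let $G$ be the
fundamental group of its complement. We are concerned with the quotients
$\gr_k G=\gamma_kG/\gamma_{k+1}G$ of the lower central series. Each rank two
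flat $X$, regarded as a set of hyperplanes, is a subarrangement with group
$G_X\cong F_{|X|-1}\times\Z$, where $F_r$ is free of rank $r$. Inclusion of
complements gives split surjections
\begin{equation*}
\gr_kG\longrightarrow\bigoplus_X\gr_kG_X\qquad(k\ge2).
\end{equation*}
For $k=2$, this map is bijective. The arrangement is called
{\em decomposable} if it is bijective for $k=3$, and {\em decomposable over a
field $\Bbbk$} if this is so after tensoring with $\Bbbk$.

The resulting lower bounds for the ranks of the groups $\gr_kG$ are due to
Falk~\cite{F2}. Cohen and Suciu~\cite{CS2} found that one condition in degree
three, the surjectivity of an integer matrix read off from the intersection
lattice, forces the completed Alexander invariant to split into local summands.
Papadima and Suciu~\cite{PS} proved that, for a decomposable arrangement, the
above maps are bijective for all $k\ge2$. Porter and Suciu~\cite{PoS} then
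showed that the lattice of such an arrangement determines all the nilpotent
quotients $G/\gamma_kG$.

These integral conclusions need the integral hypothesis, whereas the usual test
for decomposability is a rank computation over a field. Suciu
\cite[Question~7.7]{Su} asked whether there is any difference:
\begin{quote}
{\em If $\A$ is decomposable over $\Q$, must it be decomposable?}
\end{quote}
Equivalently, must $\gr_3G$ be torsion-free for such an arrangement? Torsion is
known to occur further down the lower central series of arrangement groups.
Artal Bartolo, Guerville-Ball\'e, and Viu-Sos~\cite{AGV} found $2$-torsion in
$\gr_4G$, and showed that its presence is not determined by the lattice. The
group $\gr_3G$, by contrast, is determined by the lattice, and we know of no
published example in which it has torsion.

We answer the question in the negative, and show that there is no restriction on
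the torsion. Given a finitely generated abelian group $T$, we construct an
arrangement in $\C^3$, defined over $\Q$, for which
\begin{equation*}
\gr_3G\cong T\oplus\bigoplus_X\gr_3G_X,\qquad
\gr_kG\cong\bigoplus_X\gr_kG_X\quad\text{for all }k\ge4.
\end{equation*}
This is Theorem~\ref{thm:main}. When $T$ is finite and non-zero, the arrangement
is decomposable over $\Q$, but not over $\Z$. It follows that the
characteristics in which decomposability fails can be any finite set of primes.
It also follows that the Orlik--Solomon relations of degree two need not generate
a saturated subgroup in degree three. This last fact conflicts with a statement
in the preprint~\cite{Mc}, so we write down a torsion element explicitly in
Example~\ref{exm:OS}.

The construction is best seen in the dual plane. Draw two graphs $\Gamma$ and
$\Delta$ with their vertices in general position, and extend the edges to lines.
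Take the vertices, together with some of the points where a line of $\Gamma$
crosses a line of $\Delta$. The chosen crossings correspond to a set $Q$ of
squares in $\Gamma\times\Delta$. We prove that the non-local part of $\gr_3G$ is
the second cohomology group of this square complex, provided $Q$ avoids two
small patterns. Each of these patterns would produce a copy of the rank three
braid arrangement, which is not decomposable over any field. It remains to avoid
the patterns while keeping control of the cohomology. We do this by replacing
every square with a surface, in the manner of Gromov's
hyperbolization~\cite{Gr}.

The sections are arranged as follows.
\begin{itemize}
\item Section~\ref{sec:flows} describes the non-local part of $\gr_3G$ by a
system of linear equations.
\item Section~\ref{sec:squares} attaches an arrangement to a square complex, and
solves these equations for it.
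\item Section~\ref{sec:complexes} supplies square complexes with prescribed
cohomology.
\item Section~\ref{sec:main} contains the main theorem, and its consequences for
the Chen groups and the Alexander invariant.
\item Section~\ref{sec:examples} treats the arrangement of $32$ lines and some
related examples.
\end{itemize}

\begin{conv}
From now on, arrangements are central arrangements in $\C^3$. We identify such an
arrangement with a finite set of points in the dual projective plane. A
{\em flat} is a maximal collinear subset with at least two points. Two distinct
points are {\em linked} if the flat containing them has at least three points.
Graphs are finite and simple. Lie algebras and cohomology groups are taken over
$\Z$, and $R$ denotes an arbitrary abelian group.
\end{conv}

\section{Holonomy Lie Algebras and Flows}\label{sec:flows}

In this section, we pass from the group of an arrangement to a system of linear
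equations. The reduction is known, but we include the short proofs, since it is
essential that they work over $\Z$.

\subsection{Local Summands}
The {\em holonomy Lie algebra} $\h=\bigoplus_{k\ge1}\h_k$ of $\A$ is generated by
the points of $\A$, in degree one, subject to the relations
\begin{equation}\label{eq:hol}
\sum_{y\in X}[x,y]=0\qquad\text{for each flat $X$ and each $x\in X$},
\end{equation}
see Kohno~\cite{Ko}. In particular, points which are not linked commute.

Let $\h_X$ be the holonomy Lie algebra of the flat $X$. It is the product of $\Z$
and a free Lie algebra of rank $|X|-1$, so $\h_X\cong\gr G_X$ by the theorem of
Magnus and Witt~\cite{MKS}. Distinct flats share at most one point. Hence,
sending the points outside $X$ to zero defines a retraction $\h\to\h_X$. It
vanishes on $\h_{Y,k}$ for $Y\ne X$ and $k\ge2$. We obtain decompositions
\begin{equation}\label{eq:split}
\h_k=\n_k\oplus\bigoplus_X\h_{X,k}\qquad(k\ge2),
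\end{equation}
where the ideal $\n=\bigoplus_{k\ge2}\n_k$ is the common kernel of the
retractions. Clearly $\n_2=0$, and $\n_3$ is spanned by the brackets $[[x,y],z]$
of non-collinear triples.

The next lemma is essentially the argument behind the decomposition theorem
of~\cite{PS}.

\begin{lem}\label{lem:ideal}
The ideal $\n$ is generated by $\n_3$.
\end{lem}

\begin{proof}
Let $\mathfrak j\subset\n$ be the ideal generated by $\n_3$. We show by induction
on $k\ge2$ that $[\xi,z]\in\mathfrak j$ for all $\xi\in\h_{X,k}$ and $z\notin X$.
This is clear for $k=2$. Assume it for $\xi$, and let $x\in X$. If $Y$ is the
flat through $x$ and $z$, then \eqref{eq:hol} gives
\begin{equation*}
[[\xi,x],z]=[[\xi,z],x]+[\xi,[x,z]]
=[[\xi,z],x]-\sum_{y\in Y\setminus\{x\}}[\xi,[y,z]].
\end{equation*}
The points $y$ and $z$ lie outside $X$, so every term on the right is in
$\mathfrak j$. This completes the induction.

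Thus $\mathfrak j+\bigoplus_{X}\bigoplus_{k\ge2}\h_{X,k}$ is stable under
bracketing with the generators. It contains $\h_2$, hence every $\h_k$ with
$k\ge2$. By \eqref{eq:split}, $\mathfrak j=\n$.
\end{proof}

Sending each point to the class of a meridian defines a surjection $\h\to\gr G$,
compatible with the maps $\h\to\h_X$ and $G\to G_X$.

\begin{lem}[see \cite{PoS}]\label{lem:group}
The map $\h_k\to\gr_kG$ is bijective for $k\le3$.
\end{lem}

\begin{proof}
We use the braid monodromy presentation $G=F/N$, see~\cite{CS1}. Here $F$ is free
on the meridians, and $N$ is normally generated by $|X|-1$ commutators for each
flat $X$. Their classes in $\gr_2F$ are the left sides of \eqref{eq:hol}, for all
but one $x\in X$. This gives the cases $k\le2$. These classes are linearly
independent, and the relators generate the abelian group $N/[N,F]$. So this group
embeds in $\gr_2F$, that is, $N\cap\gamma_3F=[N,F]$. Therefore the kernel of
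$\gr_3F\to\gr_3G$ is spanned by the brackets of the relations \eqref{eq:hol} with
the generators.
\end{proof}

Consequently, $\A$ is decomposable if and only if $\n_3=0$, and is decomposable
over $\Bbbk$ if and only if $\n_3\otimes\Bbbk=0$.

\subsection{Flows}
The group $\h_3$ is the cokernel of the Jacobi map
\begin{equation}\label{eq:jacobi}
\begin{split}
\textstyle\bigwedge^3\h_1&\longrightarrow\h_2\otimes\h_1,\\
x\wedge y\wedge z&\longmapsto[x,y]\otimes z+[y,z]\otimes x+[z,x]\otimes y.
\end{split}
\end{equation}
Factoring out the local summands gives a presentation of $\n_3$. This is a form
of the presentation by the matrix $\overline\Psi_3$ of Cohen and
Suciu~\cite{CS2}, and is dual to Falk's description~\cite{F1} of the rank of
$\gr_3G$. We will use it as follows.

An {\em $R$-valued flow} on $\A$ is a function $\phi(x,y;z)\in R$ of three points
of $\A$ such that
\begin{enumerate}
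\item[(F1)] $\phi(x,y;z)=-\phi(y,x;z)$, and $\phi(x,y;z)=0$ if $x,y,z$ lie in a
common flat, in particular if two of them coincide;
\item[(F2)] $\sum_{y\in X}\phi(x,y;z)=0$ for each flat $X$, each $x\in X$, and
each $z$;
\item[(F3)] $\phi(x,y;z)+\phi(y,z;x)+\phi(z,x;y)=0$.
\end{enumerate}
By \eqref{eq:split} and \eqref{eq:jacobi}, evaluation on the brackets $[[x,y],z]$
identifies $\Hom(\n_3,R)$ with the group of flows, naturally in $R$.

Condition (F2) shows that $\phi(x,y;z)=0$ unless $x$ and $y$ are linked. We use
this repeatedly, along with the following rules.

\begin{lem}\label{lem:rules}
Let $\phi$ be a flow, $X$ a flat, and $z$ a point outside $X$.
\begin{enumerate}
\item[(a)] If neither of the points $x,y\in X$ is linked to $z$, then
$\phi(x,y;z)=0$.
\item[(b)] If at most one point of $X$ is linked to $z$, then
$\phi(\cdot,\cdot\,;z)$ vanishes on $X\times X$.
\item[(c)] Let $u,v\in X$ be distinct, and suppose no other point of $X$ is linked
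to $z$. Then $\phi(x,u;z)=-\phi(x,v;z)$ for all $x\in X\setminus\{u,v\}$. If all
these values are zero, then $\phi(\cdot,\cdot\,;z)$ vanishes on $X\times X$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (a) follows from (F3). Given (a), condition (F2) at the points not linked to
$z$ yields (b) and the first assertion of (c). For the last assertion, only
$\phi(u,v;z)$ remains, and it is zero by (F2) at $u$.
\end{proof}

\section{The Arrangement of a Square Complex}\label{sec:squares}

We now associate an arrangement to a set of squares in a product of two graphs,
and identify its flows with cellular $2$-cycles.

\subsection{Square Complexes}
Let $\Gamma$ and $\Delta$ be disjoint graphs. A {\em square} is a pair
$(\alpha,\beta)$, where $\alpha$ is an edge of $\Gamma$ and $\beta$ is an edge of
$\Delta$. Its {\em corners} are the pairs of vertices $(a,c)$ with $a\in\alpha$
and $c\in\beta$. A non-empty set $Q$ of squares will be regarded as a subcomplex
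of $\Gamma\times\Delta$, and called a {\em square complex}.

Orient the edges, and write $[\alpha:a]=\pm1$ for the incidence numbers. The group
$Z_2(Q;R)$ of cellular $2$-cycles consists of the functions $g:Q\to R$, extended
by zero to all other squares, which satisfy
\begin{equation}\label{eq:cycle}
\sum_{\beta\ni c}[\beta:c]\,g(\alpha,\beta)=0,\qquad
\sum_{\alpha\ni a}[\alpha:a]\,g(\alpha,\beta)=0
\end{equation}
for all $(\alpha,c)$ and all $(a,\beta)$, respectively. Since $H^2(Q)$ is the
cokernel of the cellular coboundary map, it is generated by the classes of the
squares, and $Z_2(Q;R)=\Hom(H^2(Q),R)$. By Yoneda's lemma, the functor
$Z_2(Q;\cdot)$ determines $H^2(Q)$.

Let $\A_Q$ be the set consisting of the vertices of both graphs, together with one
{\em crossing} $e_{\alpha\beta}$ for each $(\alpha,\beta)\in Q$. For edges
$\alpha=ab$ of $\Gamma$ and $\beta=cd$ of $\Delta$, put
\begin{align*}
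X_\alpha&=\{a,b\}\cup\{e_{\alpha\beta'}\mid(\alpha,\beta')\in Q\},\\
X_\beta&=\{c,d\}\cup\{e_{\alpha'\beta}\mid(\alpha',\beta)\in Q\}.
\end{align*}
Any two of these sets have at most one element in common.

\begin{prop}\label{prop:realize}
The set $\A_Q$ can be embedded in $\PP^2(\Q)$ so that three distinct points are
collinear if and only if they lie in $X_\epsilon$, for some edge $\epsilon$ of
$\Gamma$ or $\Delta$.
\end{prop}

\begin{proof}
Assign a vector in $\Q^3$ to each vertex. To the crossing of $ab$ and $cd$, assign
$(a\times b)\times(c\times d)$, which lies in the span of $a,b$ and in the span of
$c,d$. Call a set of three elements {\em free} if it lies in no $X_\epsilon$. The
determinant of a free triple is a polynomial in the coordinates of the vertices.
It suffices to show that each such polynomial is non-zero. For then some rational
assignment makes all these determinants non-zero. As any two elements belong to a
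free triple, the vectors define distinct points of $\PP^2(\Q)$, with the required
collinearities.

Fix a free triple $\{x_1,x_2,x_3\}$, and non-collinear points $p_1,p_2,p_3$. We
will place the vertices so that each $x_i$ falls at $p_i$. Call an edge
{\em relevant} if it is one of the two edges of a crossing among the $x_i$. Each
graph has at most three relevant edges. If it has three, then all the $x_i$ are
crossings, and each of the three corresponding sets $X_\epsilon$ contains just one
of them.

Choose a line $\ell_\epsilon$ for each relevant edge. If $X_\epsilon$ contains two
elements $x_i,x_j$, take the line $p_ip_j$. If it contains only $x_i$, take a
general line through $p_i$. We make one exception: when three relevant edges share
a vertex, their lines join the $p_i$ to one general point, chosen independently
for the two graphs. The lines $\ell_\epsilon$ are distinct, and
$p_i\in\ell_\epsilon$ exactly when $x_i\in X_\epsilon$.

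If $x_i$ is a vertex, place it at $p_i$. Place any other vertex which lies on two
or more relevant edges at the common point of their lines. Place the remaining
vertices generally, subject to lying on the line of their relevant edge, if they
have one.

We check that the ends of a relevant edge $\epsilon$ receive different points.
This is clear if one end was placed generally, or if both are among the $x_i$.
Suppose one end is $x_i$, and the other lies on a second relevant edge
$\epsilon'$. Then $x_i\notin\epsilon'$, since the graphs are simple, so
$p_i\notin\ell_{\epsilon'}$. In the remaining case, each end lies on another
relevant edge. The three edges then have no common vertex, and their lines are not
concurrent.

So the ends of $\epsilon$ span $\ell_\epsilon$. Hence, if $x_i=e_{\alpha\beta}$,
its vector is non-zero and represents $\ell_\alpha\cap\ell_\beta=p_i$. The
determinant is non-zero for this placement.
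\end{proof}

We fix such an embedding, and regard $\A_Q$ as an arrangement. Each $X_\epsilon$
is a flat, and all other flats have two points. Thus a vertex of $\Gamma$ is never
linked to a vertex of $\Delta$, and $e_{\alpha\beta}$ is linked only to points of
$X_\alpha\cup X_\beta$.

\subsection{Admissible Complexes}
Call $Q$ {\em admissible} if it contains neither of the following patterns:
\begin{enumerate}
\item[(P1)] the four squares formed from two distinct edges of $\Gamma$ with a
common vertex and two distinct edges of $\Delta$ with a common vertex;
\item[(P2)] the three squares formed from the edges of a triangle in one graph and
a single edge of the other.
\end{enumerate}
In either pattern, the four lines involved meet in six points of $\A_Q$, and these
form a copy of the rank three braid arrangement.

\begin{lem}\label{lem:crossing}
Let $Q$ be admissible, and let $\phi$ be a flow on $\A_Q$. Then $\phi(x,y;z)=0$
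whenever $z$ is a crossing.
\end{lem}

\begin{proof}
Let $z=e_{\alpha'\beta}$, and let $\alpha\ne\alpha'$ be an edge of $\Gamma$. The
points of $X_\alpha$ linked to $z$ are the common vertex of $\alpha$ and
$\alpha'$, if there is one, and $e_{\alpha\beta}$, if $(\alpha,\beta)\in Q$. By
Lemma~\ref{lem:rules}(b),
\begin{equation}\label{eq:star}
\phi(\cdot,\cdot\,;e_{\alpha'\beta})\text{ vanishes on }X_\alpha,
\text{ unless $\alpha$ meets $\alpha'$ and $(\alpha,\beta)\in Q$.}
\end{equation}
This holds for every crossing, and also with the two graphs interchanged.

By symmetry, it is enough to show that $\phi(\cdot,\cdot\,;z)$ vanishes on
$X_\alpha$ in the case left open by \eqref{eq:star}. Write $\alpha=ab$,
$\alpha'=ab'$, and $e=e_{\alpha\beta}$. By Lemma~\ref{lem:rules}(c), we need only
show that, for each $x\in X_\alpha\setminus\{a,e\}$, one of $\phi(x,a;z)$ and
$\phi(x,e;z)$ is zero. Such a point $x$ is not linked to $z$, so (F3) gives
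\begin{equation}\label{eq:two}
\phi(x,a;z)=\phi(z,a;x),\qquad\phi(x,e;z)=\phi(z,e;x).
\end{equation}

Suppose first that $x=e_{\alpha\beta'}$, with $\beta'\ne\beta$. We apply
\eqref{eq:star} to the crossing $x$. Since $z,a\in X_{\alpha'}$, the first value
in \eqref{eq:two} is zero unless $(\alpha',\beta')\in Q$. Since $z,e\in X_\beta$,
the second is zero unless $\beta$ meets $\beta'$. If neither were zero, the edges
$\alpha,\alpha',\beta,\beta'$ would form the pattern (P1).

Now suppose that $x=b$. No point of $X_{\alpha'}$ other than $a$ and $b'$ is
linked to $b$. So Lemma~\ref{lem:rules}(c), followed by (F3), gives
\begin{equation*}
\phi(z,a;b)=-\phi(z,b';b)=\phi(b',b;z).
\end{equation*}
If this value is non-zero, then $\alpha''=bb'$ is an edge, and
$(\alpha'',\beta)\in Q$ by \eqref{eq:star}. The edges
$\alpha,\alpha',\alpha'',\beta$ would then form the pattern (P2).
\end{proof}

\begin{thm}\label{thm:H2}
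If $Q$ is admissible, then $\n_3(\A_Q)\cong H^2(Q)$. Under this isomorphism, the
class of a square $(\alpha,\beta)$ corresponds, up to sign, to
\begin{equation*}
[[a,e_{\alpha\beta}],c]=[[c,e_{\alpha\beta}],a],
\end{equation*}
where $(a,c)$ is any of its corners.
\end{thm}

\begin{proof}
Let $\phi$ be a flow. By Lemma~\ref{lem:crossing} and (F3), $\phi$ vanishes on
every triple containing two crossings. For the same reason, if $u,v$ are vertices
and $e=e_{\alpha\beta}$, then
\begin{equation}\label{eq:sym}
\phi(u,e;v)=\phi(v,e;u).
\end{equation}
For this value to be non-zero, $u$ and $v$ must both be linked to $e$, and the
three points must not be collinear. That is, one of $u,v$ is an end of $\alpha$,
and the other is an end of $\beta$.

Next, $\phi$ vanishes on triples of vertices. By symmetry, it suffices to consider
$\phi(a,b;v)$, where $\alpha=ab$ is an edge of $\Gamma$. If $v$ is a vertex of
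$\Delta$, use Lemma~\ref{lem:rules}(a). If $v$ is a vertex of $\Gamma$, then (F2)
gives $\phi(a,b;v)=-\sum_\beta\phi(a,e_{\alpha\beta};v)$, and each term is zero by
the previous paragraph.

So $\phi$ is determined by the values $\phi(a,e_{\alpha\beta};c)$ at the corners
of the squares. Let $\alpha=ab$, $\beta=cd$, and $e=e_{\alpha\beta}$. Condition
(F2) at the point $e$, for the flats $X_\alpha$ and $X_\beta$, reads
\begin{equation*}
\phi(a,e;c)+\phi(b,e;c)=0,\qquad\phi(c,e;a)+\phi(d,e;a)=0,
\end{equation*}
and similarly at the other corners. In view of \eqref{eq:sym}, this says that
\begin{equation}\label{eq:g}
\phi(a,e_{\alpha\beta};c)=\phi(c,e_{\alpha\beta};a)
=[\alpha:a]\,[\beta:c]\,g(\alpha,\beta)
\end{equation}
at all corners, for a unique function $g:Q\to R$. Condition (F2) at
$a\in X_\alpha$, with third argument $c$, is now the first equation
in~\eqref{eq:cycle}. At $c\in X_\beta$, with third argument $a$, it is the second.
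Thus $g\in Z_2(Q;R)$.

Conversely, given $g\in Z_2(Q;R)$, define $\phi$ by \eqref{eq:g} and by
antisymmetry in the first two arguments, and let all other values be zero. Then
(F1) holds, and (F3) reduces to the first equality in \eqref{eq:g}. The only
instances of (F2) with non-zero terms are those just considered, and they hold
because $g$ is a cycle.

We have shown that $\Hom(\n_3,R)\cong\Hom(H^2(Q),R)$, naturally in $R$. The theorem
follows from Yoneda's lemma and \eqref{eq:g}.
\end{proof}

\subsection{Higher Degrees}
Say that a square $(\alpha,\beta)$ {\em avoids} a point $x\in\A_Q$ if
$x\notin X_\alpha\cup X_\beta$.

\begin{prop}\label{prop:central}
Let $Q$ be admissible. Suppose that, for each $x\in\A_Q$, the classes of the
squares avoiding $x$ generate $H^2(Q)$. Then $\n_k(\A_Q)=0$ for all $k\ge4$.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:ideal}, we must show that $\n_3$ is central. By
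Theorem~\ref{thm:H2}, it suffices to show that $x$ commutes with
$\zeta=[[a,e],c]$, where $e=e_{\alpha\beta}$, the square $(\alpha,\beta)$ avoids
$x$, and $(a,c)$ is a corner of our choice. Note that $x$ commutes with $e$.

If $x=e_{\alpha'\beta'}$, then $\alpha'\ne\alpha$ and $\beta'\ne\beta$. Choose
$a\notin\alpha'$ and $c\notin\beta'$. Then $x$ commutes with $a$ and $c$, hence
with $\zeta$.

If $x$ is a vertex of $\Gamma$, it commutes with $c$, so
$[\zeta,x]=[[[a,x],e],c]$. The points $a,x,e$ are not collinear, so $[[a,x],e]$
lies in $\n_3$. By Lemma~\ref{lem:crossing}, every homomorphism defined on $\n_3$
vanishes on this element, which is therefore zero. If $x$ is a vertex of
$\Delta$, apply the same argument to the expression $\zeta=[[c,e],a]$.
\end{proof}

\section{Admissible Complexes with Prescribed Cohomology}\label{sec:complexes}

We first describe a family of admissible closed surfaces. We then realize an
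arbitrary group by a square complex which need not be admissible, and use one of
the surfaces to repair it.

\subsection{Surfaces from Cubic Graphs}
Let $\Gamma$ and $\Delta$ be connected cubic graphs, with edges colored $1,2,3$ so
that each color appears once at each vertex. Let $S(\Gamma,\Delta)$ be the set of
squares $(\alpha,\beta)$ in which $\alpha$ and $\beta$ have different colors. This
is a closed surface, with six squares around each vertex. When both graphs are
cubes, colored by the directions of their edges, it is one of the regular skew
polyhedra of Coxeter~\cite{Co}.

\begin{lem}\label{lem:surface}
The complex $S=S(\Gamma,\Delta)$ is admissible. If both graphs are bipartite, then
$H^2(S)\cong\Z$; otherwise, $H^2(S)\cong\Z/2$. In both cases, the class of any
square is a generator.
\end{lem}

\begin{proof}
In the pattern (P1), the two edges of $\Gamma$ would have different colors, and so
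would the two edges of $\Delta$. In (P2), the triangle would have all three
colors. Either way, some square would consist of two edges of the same color. So
$S$ is admissible.

Let $g:S\to R$ be a function, and let $(a,c)$ be a vertex of $\Gamma\times\Delta$.
For colors $i\ne j$, put $f_{ij}=[\alpha:a][\beta:c]\,g(\alpha,\beta)$, where
$\alpha$ is the edge of color $i$ at $a$, and $\beta$ is the edge of color $j$ at
$c$. The equations \eqref{eq:cycle} say that, at every vertex,
\begin{equation*}
f_{ij}+f_{ik}=0,\qquad f_{ij}+f_{kj}=0\qquad\text{for }\{i,j,k\}=\{1,2,3\}.
\end{equation*}
Equivalently, $f_{ij}=\sgn(i,j,k)\,h(a,c)$ for some $h(a,c)\in R$. A function $h$
on the vertices arises in this way from some $g$ if and only if it changes sign
along every edge of $\Gamma\times\Delta$. By connectivity, $h$ is determined by its
value $r$ at one vertex. This value is arbitrary if both graphs are bipartite, and
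otherwise is subject to the single condition $2r=0$. Every value of $g$ is $\pm r$,
and the lemma follows.
\end{proof}

\subsection{Prescribing the Cohomology}
Without admissibility, there is no difficulty in realizing a given group.

\begin{lem}\label{lem:any}
For each finitely generated abelian group $T$, there is a square complex $P$ in a
product of two bipartite graphs with $H^2(P)\cong T$.
\end{lem}

\begin{proof}
Let $K$ be a finite two-dimensional simplicial complex with $H^2(K)\cong T$. For
instance, triangulate a disjoint union of spheres and of spaces $S^1\cup_m D^2$,
with the disk attached by a map of degree $m\ge1$. After barycentric subdivision,
the vertices fall into three classes $U,V,W$, and each triangle $uvw$ has one
vertex in each class. Orient the triangles by this order. A simplicial $2$-cycle
is then a function on triangles which sums to zero over the triangles containing
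any given edge.

Let $\Gamma$ be the subgraph of $K$ on $U\cup V$, oriented from $U$ to $V$. Let
$\Delta$ be the complete bipartite graph on $W$ and two new vertices $s,t$,
oriented away from $W$. Let $P$ consist of the squares $(uv,ws)$ and $(uv,wt)$, for
all triangles $uvw$ of $K$.

The equation \eqref{eq:cycle} indexed by $(uv,w)$ says that $g(uv,wt)=-g(uv,ws)$.
The equations indexed by $(uv,s)$, $(u,ws)$, and $(v,ws)$ say that
$uvw\mapsto g(uv,ws)$ is a simplicial cycle. The remaining equations, with $t$ in
place of $s$, follow from these. Hence $Z_2(P;R)\cong Z_2(K;R)$, naturally in $R$.
\end{proof}

\begin{prop}\label{prop:repair}
For each finitely generated abelian group $T$, there is an admissible square
complex $Q$ with $H^2(Q)\cong T$ which satisfies the hypothesis of
Proposition~\ref{prop:central}.
\end{prop}

\begin{proof}
Let $P\subset\Gamma\times\Delta$ be given by Lemma~\ref{lem:any}. Color the edges
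of the complete bipartite graph $K_{3,3}$ by three perfect matchings. Let
$S=S(K_{3,3},K_{3,3})$, and fix a square $(\alpha_0,\beta_0)\in S$.

For each $q=(\alpha,\beta)\in P$, attach a new copy $\Gamma_q$ of $K_{3,3}$ to
$\Gamma$ by identifying the closed edge $\alpha_0$ with $\alpha$. Likewise, attach
a new copy $\Delta_q$ to $\Delta$ by identifying $\beta_0$ with $\beta$. The
enlarged graphs are simple and bipartite. Call an edge {\em new} if it is not in
$\Gamma$ or $\Delta$. Let $S_q\subset\Gamma_q\times\Delta_q$ be the copy of $S$; it
contains the square $q$. Put
\begin{equation*}
Q=\bigcup_{q\in P}\bigl(S_q\setminus\{q\}\bigr).
\end{equation*}

{\em Admissibility.} There are no triangles, so (P2) does not occur. Suppose that
edges $\alpha,\alpha',\beta,\beta'$ form the pattern (P1). Every square of $Q$ has
a new edge, so either $\alpha,\alpha'$ are both new, or $\beta,\beta'$ are both
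new. Say the latter holds, with $\beta$ in $\Delta_q$ and $\beta'$ in
$\Delta_{q'}$. All squares of $Q$ which use $\beta$ lie in $S_q$, and all which use
$\beta'$ lie in $S_{q'}$. Hence $\alpha$ and $\alpha'$ both lie in
$\Gamma_q\cap\Gamma_{q'}$. Distinct copies share at most one edge, so $q=q'$. The
pattern then lies in $S_q$, contrary to Lemma~\ref{lem:surface}.

{\em Cohomology.} By Lemma~\ref{lem:surface}, $S_q$ carries an integral $2$-cycle
$\sigma_q$ with all coefficients $\pm1$, and with coefficient $1$ on $q$. Every
$R$-valued $2$-cycle on $S_q$ is a multiple of it. Since
$\partial(q-\sigma_q)=\partial q$, we have an injective natural map
\begin{equation*}
Z_2(P;R)\longrightarrow Z_2(Q;R),\qquad
\sum_q r_q\,q\longmapsto\sum_q r_q\,(q-\sigma_q).
\end{equation*}
To see that it is onto, write $g\in Z_2(Q;R)$ as $\sum g_q$, with $g_q$ supported
on $S_q\setminus\{q\}$. For $q'\ne q$, the intersection of
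$\Gamma_q\times\Delta_q$ with $\Gamma_{q'}\times\Delta_{q'}$ is that of the closed
squares $q$ and $q'$. So $\partial g_q$ is a $1$-cycle on the boundary circle of
$q$, say $\partial g_q=r_q\,\partial q$. Then $g_q-r_qq$ is a cycle on $S_q$, and
must equal $-r_q\sigma_q$. Finally, $\sum r_q\,\partial q=\partial g=0$. This
proves that $H^2(Q)\cong H^2(P)\cong T$. It also shows that the squares of
$S_q\setminus\{q\}$ all have the same class in $H^2(Q)$, up to sign.

{\em Avoidance.} It is now enough to find, for each $x\in\A_Q$ and each $q\in P$,
one square of $S_q\setminus\{q\}$ which avoids $x$. There are $53$ squares to
choose from. The point $x$ lies in $X_\epsilon$ for at most three edges $\epsilon$
of $\Gamma_q\cup\Delta_q$, and each edge occurs in six squares of $S_q$. So at most
$18$ squares are excluded.
\end{proof}

\section{Lower Central Series and Chen Groups}\label{sec:main}

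We can now assemble the results of the preceding sections.

\begin{thm}\label{thm:main}
Let $T$ be a finitely generated abelian group. There is an arrangement in $\C^3$,
defined over $\Q$, with group $G$, such that the split surjection
\begin{equation*}
\gr_kG\longrightarrow\bigoplus_X\gr_kG_X
\end{equation*}
has kernel isomorphic to $T$ for $k=3$, and is an isomorphism for $k=2$ and for all
$k\ge4$. Moreover, $\h\to\gr G$ is an isomorphism.

If $T$ is finite and non-zero, the arrangement is decomposable over $\Q$ but is not
decomposable, and $T$ is the torsion subgroup of $\h_3\cong\gr_3G$.
\end{thm}

\begin{proof}
Take $Q$ from Proposition~\ref{prop:repair}, and realize $\A_Q$ over $\Q$ by
Proposition~\ref{prop:realize}. Then $\n_3\cong T$ by Theorem~\ref{thm:H2}, and
$\n_k=0$ for $k\ge4$ by Proposition~\ref{prop:central}. For $k\le3$, the assertions
follow from \eqref{eq:split} and Lemma~\ref{lem:group}. For $k\ge4$, the composite
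$\h_k\to\gr_kG\to\bigoplus_X\gr_kG_X$ is bijective and the first map is onto, so
both maps are bijective. The last statement holds because the groups $\gr_3G_X$ are
free abelian.
\end{proof}

An arrangement which is decomposable over $\Q$ has finite $\n_3$, so it fails to be
decomposable in only finitely many characteristics. Taking
$T=\bigoplus_{p\in\Pi}\Z/p$, we see that nothing more can be said.

\begin{cor}
For each finite set $\Pi$ of primes, there is an arrangement which is decomposable
over a field $\Bbbk$ if and only if the characteristic of $\Bbbk$ is not in $\Pi$.
\end{cor}

\subsection{The Alexander Invariant}
The {\em Chen groups} of $G$ are the groups $\gr_k(G/G'')$. The {\em Alexander
invariant} is $B=G'/G''$, a module over the group ring of $G/G'$. Let $I$ be the
augmentation ideal, and denote $I$-adic completion by a hat. Massey~\cite{Ma}
showed that there are natural isomorphisms
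\begin{equation}\label{eq:massey}
I^{k-2}B/I^{k-1}B\cong\gr_k(G/G'')\qquad(k\ge2).
\end{equation}
Put $B^\loc=\bigoplus_XG_X'/G_X''$. For a decomposable arrangement, the natural map
$\widehat B\to\widehat B^\loc$ is an isomorphism~\cite{CS2}. For an arrangement
which is only decomposable over $\Q$, its kernel can be any finite abelian group.

\begin{cor}\label{cor:chen}
For the arrangement of Theorem~\ref{thm:main}, the third Chen group is $\gr_3G$.
For $k\ge4$, the $k^{\text{th}}$ Chen group is free abelian of rank
$(k-1)\sum_X\binom{k+|X|-3}{k}$. There is an exact sequence
\begin{equation*}
0\longrightarrow T\longrightarrow\widehat B\longrightarrow\widehat B^\loc
\longrightarrow0,
\end{equation*}
in which $I$ annihilates $T$.
\end{cor}

\begin{proof}
The first statement holds because $G''\subset\gamma_4G$. For $k\ge4$, consider
\begin{equation*}
(\h/\h'')_k\longrightarrow\gr_k(G/G'')\longrightarrow
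\bigoplus_X\gr_k(G_X/G_X'').
\end{equation*}
The first map is onto. By Chen's computation for free groups~\cite{Ch}, the group
$\gr_k(G_X/G_X'')$ is $(\h_X/\h_X'')_k$, and is free abelian of rank
$(k-1)\binom{k+|X|-3}{k}$. The surjection of Lie algebras
$\h'\to\bigoplus_X\h_X'$ is bijective in degree $k$, and takes $\h''$ onto
$\bigoplus_X\h_X''$. So the displayed composite is bijective, and hence so is each
of the two maps.

By \eqref{eq:massey}, the map $I^jB/I^{j+1}B\to I^jB^\loc/I^{j+1}B^\loc$ is
therefore bijective for $j\ne1$, and is onto with kernel $T$ for $j=1$. It follows
that, for every $j\ge2$, the map $B/I^jB\to B^\loc/I^jB^\loc$ is onto, and its
kernel projects isomorphically to $T\subset IB/I^2B$. Passing to the inverse limit
gives the exact sequence.
\end{proof}

\begin{cor}\label{cor:residual}
If $T$ is finite and non-zero, the group $G$ of Theorem~\ref{thm:main} is not
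residually torsion-free nilpotent, and the map $G\to\prod_XG_X$ is not injective.
\end{cor}

\begin{proof}
Choose a non-collinear triple with $[[x,y],z]\ne0$ in $\n_3$, and let $w\in G$ be
the corresponding commutator of meridians. Then $w\ne1$, but $w$ maps trivially to
every $G_X$. For each $k$, the kernel of $G/\gamma_kG\to\prod_XG_X/\gamma_kG_X$ has
order at most $|T|$, since the map on $\gr_j$ is injective for $j\ne3$. So $w$ has
finite order in every nilpotent quotient of $G$.
\end{proof}

\section{Examples}\label{sec:examples}

For $T=\Z/2$, the surfaces of Lemma~\ref{lem:surface} can be used directly, and
give much smaller arrangements than the general construction.

\begin{exm}[Two Quadrangles]\label{exm:32}
Color the edges of the complete graph $K_4$ so that opposite edges have the same
color, and let $S=S(K_4,K_4)$. Thus $\A_S$ consists of the eight vertices of two
general quadrangles, and the $24$ points where a side of the first meets a side of
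the second of a different color. Dually, it is an arrangement of $32$ lines, with
twelve points of multiplicity six and $316$ double points.

As $K_4$ is not bipartite, Lemma~\ref{lem:surface} and Theorem~\ref{thm:H2} give
$\n_3\cong\Z/2$. Since $\gr_3F_5\cong\Z^{40}$, we have
\begin{equation*}
\gr_3G\cong\Z^{480}\oplus\Z/2.
\end{equation*}
The arrangement is decomposable over $\Bbbk$ exactly when $\Bbbk$ has characteristic
different from $2$. Each point is avoided by at least twelve of the $24$ squares, so
Proposition~\ref{prop:central} applies. Hence $\gr_kG\cong(\gr_kF_5)^{12}$ for
$k\ge4$, and Corollaries~\ref{cor:chen} and~\ref{cor:residual} hold with $T=\Z/2$.
We do not know the least number of lines in an arrangement which is decomposable
over $\Q$ but not over $\Z$.
\end{exm}

\begin{exm}[Orlik--Solomon Relations]\label{exm:OS}
Let $E$ be the exterior algebra over $\Z$ on generators $\omega_x$, $x\in\A$, and
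let $\partial$ be the derivation with $\partial\omega_x=1$. The degree two part
$J^2$ of the Orlik--Solomon ideal $J$ is spanned by the elements
$\partial(\omega_x\omega_y\omega_z)$, with $x,y,z$ collinear. It is dual to the free
abelian group $\h_2$, and the multiplication map $\mu:J^2\otimes E^1\to E^3$ is the
transpose of \eqref{eq:jacobi}. So $E^3/J^2E^1$ and $\h_3$ have isomorphic torsion
subgroups.

For the arrangement of Example~\ref{exm:32}, the torsion element is easy to write
down. If $(ab,cd)\in S$ has crossing $e$, then
\begin{equation}\label{eq:OS}
\partial(\omega_a\omega_b\omega_c\omega_d)
=\partial(\omega_a\omega_b\omega_e)(\omega_d-\omega_c)
+\partial(\omega_c\omega_d\omega_e)(\omega_b-\omega_a).
\end{equation}
Sum these identities over the $24$ squares, with any orientations. Each monomial on
the left occurs for exactly two squares, so the sum is $2\tau$, with $\tau\in E^3$.
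The right sides express $2\tau$ as $\mu(\rho)$, where $\rho\in J^2\otimes E^1$ takes
the value $\pm1$ on $[a,e]\otimes c$. Suppose that $\tau=\mu(\rho')$. Then
$\rho-2\rho'\in\ker\mu=\Hom(\h_3,\Z)$ takes an odd value on the torsion element
$[[a,e],c]$, which is impossible. So $\tau$ has order two in $E^3/J^2E^1$.
\end{exm}

\begin{rem}
The group $E^3/J^2E^1$ is the degree three part of the decomposable Orlik--Solomon
algebra $E/E^+J$. The preprint~\cite{Mc} states that this algebra is torsion-free for
every arrangement. Example~\ref{exm:OS} shows that the statement does not hold in
that generality. We make no claim about hypersolvable arrangements, which are the
motivating case in~\cite{Mc}.
\end{rem}

\begin{exm}[Prisms]
Let $\Gamma$ be the prism over a cycle of odd length $m\ge3$. Its edges can be
properly colored with three colors: alternate two colors along a Hamiltonian cycle,
and give the third to the other edges. For $S=S(\Gamma,K_4)$, the arrangement $\A_S$
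has $14m+4$ lines, and again $\n_3\cong\Z/2$.

Every proper subarrangement of $\A_S$ is decomposable. Indeed, a flow on a
subarrangement extends by zero to a flow on $\A_S$. By \eqref{eq:g} and
Lemma~\ref{lem:surface}, a non-zero flow on $\A_S$ is non-zero at every corner of
every square, and so involves every point. Since $m$ is arbitrary, torsion in
$\gr_3G$ cannot be detected on subarrangements of bounded size, even for arrangements
which are decomposable over $\Q$.
\end{exm}

\end{document}
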